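\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\xa}{(X,\alpha)}
\newcommand{\yb}{(Y,\beta)}
\numberwithin{equation}{section}

\title{Short proofs of Matui's theorems on \\
approximate conjugacy and full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matui proved an analogue of the Glasner-Weiss theorem which links order
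homomorphisms of $K^0$-groups, full groups and approximate conjugacy of
Cantor minimal systems. We give a simpler proof: the homomorphism is
realized by a continuous map, which is then corrected along towers by one
explicit formula. We also reprove his theorem on the product of the Cantor
set and the circle, by reducing its three cases to a single inclusion of
groups.
\end{abstract}

\section{Introduction}

In \cite{M}, Matui determined when a Cantor minimal system $\yb$ is
conjugate to an element of the full group of another one, $\xa$, whose
cocycle is continuous off one point. This happens exactly when there is a
unital order surjection $K^0\yb\to K^0\xa$, and exactly when a copy of
$\beta$ is a limit of conjugates of $\alpha$ by its topological full group.
A companion theorem treats arbitrary unital order homomorphisms and factor
maps. These are Theorems 3.9 and 3.5 of \cite{M}; we use the numbering of
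the arXiv version of April 2004. Section 3 below proves both in full.

The difficulty lies in producing the element of the full group. Following
Glasner and Weiss \cite{GW}, Matui constructs partitions, maps $X\to Y$
and elements of the topological full group in one induction with nine
conditions. Estimates on invariant measures shrink the roofs in $X$, one
tower is steered through a fine partition to obtain minimality, and the
induction is then reworked for order surjections. The closest later work
known to us is by Ash and Ormes \cite{AO}, who adapt the techniques of
\cite{GPS} and \cite{GW} to order surjections and obtain a positive
cocycle. For the symmetric problem of strong orbit equivalence, Robert
\cite{R} uses a version of Krieger's theorem \cite{K} with two marked
points.

We separate the problem into two easy ones. We first realize the
homomorphism by a map $F:X\to Y$, asking for no equivariance at all. This
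is a back-and-forth argument on clopen sets, a variant of
\cite[Theorem 2.6]{LM}. Next we join the preimages of consecutive levels
of a $\beta$-tower by \emph{arbitrary} piecewise powers $\gamma$ of
$\alpha$, and replace $F$ by $\beta^kF\gamma^{-k}$. This is the classical
way of conjugating two Rohlin towers (see \cite{H}). It moves $F$ only
within levels, so it can be iterated. Continuity and minimality of the
resulting $\gamma$ are read off from $F$, and the same construction gives
both theorems.

Section 4 deals with the other main result, \cite[Theorem 4.9]{M}, on
isometric skew products over Cantor minimal systems. Its original proof
runs through three cases, with a parity lemma and a computation of torsion
for $K^0$-groups of finite extensions that rests on earlier work. We show
that the three cases express one inclusion between subgroups of
$\T\times\Z_2$, and that duality for finite abelian groups then replaces
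these lemmas. Cutting tall towers into blocks, and spreading a rotation
along a tower, are ideas retained from \cite{M}.

No lemma of \cite{M} or \cite{LM} is assumed. We use only Euler circuits,
finite duality and the basic facts recalled in Section 2.

\section{Preliminaries}

Throughout, $\xa$ and $\yb$ are Cantor minimal systems with fixed metrics.
Convergence of maps is uniform convergence. Put
\[ B_\alpha=\{f\alpha-f:f\in C(X,\Z)\},\qquad K^0\xa=C(X,\Z)/B_\alpha. \]
We write $[f]$ for the class of $f$ and $[U]$ for $[1_U]$. The positive
cone consists of the classes of non-negative functions, the unit is $[X]$,
and $g>0$ means $g\geq0$ and $g\neq0$. This ordered group is simple and
unperforated \cite{HPS}: every $g>0$ has a multiple $mg\geq[X]$, and
$mg>0$ with $m\in\N$ implies $g>0$. In particular a unital order
homomorphism $\rho$ satisfies $\rho(g)>0$ for all $g>0$.

\begin{df}
An order homomorphism $\rho$ is an \emph{order surjection} if, whenever
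$g\geq0$ and $0\leq s\leq\rho(g)$, we have $s=\rho(g')$ for some $g'$ with
$0\leq g'\leq g$.
\end{df}

The restriction to $g\geq0$ is implicit in \cite[Definition 3.7]{M} and
explicit in \cite{AO}, where such maps are called exhaustive.

The full group $[\alpha]$ consists of the homeomorphisms of $X$ of the
form $x\mapsto\alpha^{n(x)}(x)$, and $n$ is called the cocycle. We say
that a homeomorphism between clopen subsets of $X$ is \emph{inner} if it
has this form with $n$ continuous. The inner homeomorphisms of $X$ make up
the topological full group $[[\alpha]]$. Inner maps clearly preserve the
classes of clopen sets. So does any $\gamma\in[\alpha]$ whose cocycle is
continuous off one point, because $\gamma$ is inner on $U$ or on
$X\setminus U$ for each clopen $U$.
\bigskip

A Kakutani-Rohlin partition is a finite partition of $X$ into non-empty
clopen \emph{levels} $X(v,k)=\alpha^{k-1}(X(v,1))$, $1\leq k\leq h(v)$.
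The levels with a given $v$ form a \emph{tower}, and the union $R$ of the
top levels is the \emph{roof}. The union of the bottom levels is then
$\alpha(R)$. First return times show that any non-empty clopen set is the
roof of such a partition. By dividing the towers vertically, we can make
the partition refine a given clopen partition, and put a given point of
$R$ and its image in different towers. The phrase \emph{for small roofs}
means ``whenever the diameter of $R$ is small enough''. Since $\alpha$ has
no periodic points, all heights exceed any given number for small roofs.

When finitely many locally constant functions are under discussion, we
divide the towers so that they are constant on levels. We write $f(v)$ for
the sum of the values of $f$ on the levels of the tower $v$. For
$f\in C(X,\Z)$ we have $[f]=\sum_vf(v)[X(v,1)]$. The tower sums of
$f\alpha-f$ are differences of values of $f$ on $\alpha(R)$, so they
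vanish for small roofs. By minimality, those of a non-zero non-negative
function are large for small roofs. Hence $[U]>0$ for $U\neq\emptyset$
and, given $f$ and $N$, for small roofs and all $v$,
\begin{equation}\label{sums}
f(v)=0\ \mbox{ if }[f]=0,\qquad f(v)\geq N\ \mbox{ if }[f]>0.
\end{equation}
The following consequences are standard (compare \cite[Section 4]{AO}).

\begin{lem}\label{basic}
Let $U$ be a clopen subset of $X$ and let $g\in K^0\xa$.
\begin{enumerate}
\item If $[U]=[U']$, there is an inner homeomorphism $U\to U'$.
\item If $0<g<[U]$ and $A_0,A_1$ are disjoint finite subsets of $U$, there
is a clopen set $U'$ with $[U']=g$ and
$A_1\subset U'\subset U\setminus A_0$.
\item If $f\geq0$ and $0\leq g\leq[f]$, then $g=[f']$ for some $f'$ with
$0\leq f'\leq f$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $g=[f_1]$ and apply (\ref{sums}). In (1), each tower has equally
many levels in $U$ and in $U'$; match them by powers of $\alpha$. In (2),
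we can arrange that $\#A_1\leq f_1(v)\leq1_U(v)-\#A_0$ and that no level
meets both $A_0$ and $A_1$. From each tower $v$ take $f_1(v)$ levels in
$U$, including those that meet $A_1$ and none that meets $A_0$. In (3), we
have $0\leq f_1(v)\leq f(v)$; lower the values of $f$ on the levels,
keeping them non-negative, until the tower sums are $f_1(v)$.
\end{proof}

\section{Full groups and approximate conjugacy}

Let $\rho:K^0\yb\to K^0\xa$ be a unital order homomorphism. Fix $a\in X$
and $b\in Y$. A pair $(U,V)$ of non-empty clopen sets $U\subset X$,
$V\subset Y$ is \emph{balanced} if
\[ [U]=\rho([V]),\qquad a\in U\Leftrightarrow b\in V,\qquad
\alpha(a)\in U\Leftrightarrow\beta(b)\in V. \]
Put $K=X$ if $\rho$ is an order surjection, and $K=\{a,\alpha(a)\}$
otherwise.

\begin{df}
A continuous surjection $F:X\to Y$ is \emph{admissible} if
\begin{enumerate}
\item[(I)] $F(a)=b$, $F(\alpha(a))=\beta(b)$, and $[F^{-1}(V)]=\rho([V])$
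for all clopen $V$;
\item[(II)] every non-empty clopen $W\subset X$ has a \emph{witness}, that
is, a non-empty clopen $V\subset Y$ with
$W\cap K\subset F^{-1}(V)\subset W$.
\end{enumerate}
\end{df}

Letting $W$ shrink to a point $x\in K$, we see that $F^{-1}(F(x))=\{x\}$.
Thus an admissible map is a homeomorphism when $\rho$ is an order
surjection.

\begin{lem}\label{exist}
An admissible map exists.
\end{lem}
\begin{proof}
A balanced pair $(U,V)$ can be split into balanced pairs $(U',V')$ and
$(U\setminus U',V\setminus V')$ in the following two ways.

\emph{Forth: we may prescribe a non-empty proper clopen $V'\subset V$.}
Indeed $0<\rho([V'])<[U]$, and Lemma \ref{basic} (2) provides $U'$.

\emph{Back: given a non-empty proper clopen $W\subset U$, we may require
$W\cap K\subset U'\subset W$.}
If $\rho$ is an order surjection, put $U'=W$ and choose $0<g<[V]$ with
$\rho(g)=[W]$. Otherwise, choose $m$ with $m[V]\geq[Y]$ and $m[W]\geq[X]$,
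and let $g$ be the class of a non-empty clopen subset of $Y$ with $m+1$
disjoint translates. Then $mg<[Y]$, so $0<g<[V]$ and $0<\rho(g)<[W]$.
Lemma \ref{basic} (2) gives $U'$ of class $\rho(g)$ with
$W\cap K\subset U'\subset W$. In both cases the same lemma, applied in
$Y$, gives a suitable $V'$ of class $g$.

Enumerate the non-empty clopen sets $V_n\subset Y$ and $W_n\subset X$, and
start from the pair $(X,Y)$. At stage $n$, go forth with $V\cap V_n$ in
each current pair $(U,V)$, and then go back with $U\cap W_n$ in each
resulting pair. A pair is left alone when the intersection is empty or the
whole set. The sets $V$ paired with sets $U\ni x$ decrease to a point
$F(x)$, and $F^{-1}(V)=U$ for every pair that occurs. Each $V_n$ is a
finite disjoint union of such sets $V$, so $F$ is a continuous surjection
satisfying (I). A witness for $W_n$ is the union of the sets $V$ paired,
after stage $n$, with subsets of $W_n$.
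\end{proof}

The next lemma is the correction step.

\begin{lem}\label{correct}
Let $F$ be admissible. Let ${\cal Q}$ be a Kakutani-Rohlin partition for
$\yb$ with roof $R$, having $b$ and $\beta(b)$ in different towers. Let
$\gamma$ be an inner homeomorphism with domain $F^{-1}(Y\setminus R)$
which maps $F^{-1}(E)$ onto $F^{-1}(\beta(E))$ for each level $E$ outside
$R$. Then there is an admissible $G$ such that $G^{-1}(E)=F^{-1}(E)$ for
all $E\in{\cal Q}$ and $G\gamma=\beta G$ on the domain of $\gamma$.
\end{lem}
\begin{proof}
Select one level from each tower, including the levels containing $b$ and
$\beta(b)$. The tower of a selected level $E$ consists of the sets
$\beta^k(E)$, with $k$ in an interval of integers containing $0$. For
these $k$, define
\[ G=\beta^kF\gamma^{-k}\quad\mbox{on }\
F^{-1}(\beta^k(E))=\gamma^k(F^{-1}(E)). \]
Only admissibility needs checking. For clopen $V\subset E$ we have
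\[ G^{-1}(\beta^k(V))=\gamma^k(F^{-1}(V)). \]
Since $\beta$ and $\gamma$ preserve classes, and $G=F$ at $a$ and
$\alpha(a)$, this gives (I). A union of witnesses is a witness for the
union, so it suffices to check (II) for $\gamma^k(W)$ with
$W\subset F^{-1}(E)$. An $F$-witness $V$ for $W$ lies in $E$, and the same
identity shows that $\beta^k(V)$ is a $G$-witness for $\gamma^k(W)$. Here
we use that $\gamma^k(W)$ misses $K$ unless $k=0$ or $K=X$.
\end{proof}

\begin{prop}\label{realize}
There are an admissible $F$ and a minimal $\gamma\in[\alpha]$, with
cocycle continuous off $a$, such that $F\gamma=\beta F$.
\end{prop}
\begin{proof}
We construct admissible maps $F_n$ and Kakutani-Rohlin partitions
${\cal Q}_n$ for $\yb$ with roofs $R_n\ni b$, while extending $\gamma$ to
an inner homeomorphism
\begin{equation}\label{stage}
\gamma:F_n^{-1}(Y\setminus R_n)\to F_n^{-1}(Y\setminus\beta(R_n))
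\quad\mbox{with}\quad F_n\gamma=\beta F_n.
\end{equation}
Begin with any admissible $F_0$, with ${\cal Q}_0=\{Y\}$ and with the
empty map. Let $W_1,W_2,\dots$ be the non-empty clopen subsets of $X$.

At stage $n$, choose ${\cal Q}_n$ finer than ${\cal Q}_{n-1}$, with
$b\in R_n\subset R_{n-1}$ and with roof and levels of diameter less than
$1/n$. Divide its towers so that they separate $b$ from $\beta(b)$ and
some $F_{n-1}$-witness for $W_n$ is a union of levels. Let $E$ be a level
outside $R_n$. If $E$ misses $R_{n-1}$, then $\gamma$ already maps
$F_{n-1}^{-1}(E)$ onto $F_{n-1}^{-1}(\beta(E))$. If $E\subset R_{n-1}$,
extend $\gamma$ by any inner homeomorphism between these two sets; one
exists because both have class $\rho([E])$. Lemma \ref{correct} now turns
$F_{n-1}$ into a map $F_n$ satisfying (\ref{stage}).

For $E\in{\cal Q}_n$, the set $F_m^{-1}(E)$ is the same for all
$m\geq n-1$. Hence the $F_m$ converge uniformly to a map $F$ with
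$F^{-1}(E)=F_{n-1}^{-1}(E)$. Every clopen subset of $Y$ is eventually a
union of levels, and the chosen witnesses persist, so $F$ is admissible.

In particular $F^{-1}(b)=\{a\}$ and $F^{-1}(\beta(b))=\{\alpha(a)\}$. As
the $R_n$ decrease to $\{b\}$, the map $\gamma$ is a homeomorphism from
$X\setminus\{a\}$ onto $X\setminus\{\alpha(a)\}$ with continuous cocycle.
It extends to the one-point compactifications by $\gamma(a)=\alpha(a)$,
giving an element of $[\alpha]$, and $F\gamma=\beta F$ by (\ref{stage}).
Finally, $F$ maps any non-empty closed $\gamma$-invariant set onto $Y$,
since $\beta$ is minimal. By (II), such a set meets every $W_n$, so it
equals $X$.
\end{proof}

The following lemma is due to Lin and Matui \cite{LM} (see
\cite[Lemma 3.3]{M}). We include a proof for completeness, and claim no
novelty for it.

\begin{lem}\label{euler}
Let $\gamma$ be a minimal homeomorphism of $X$ with $[\gamma(U)]=[U]$ in
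$K^0\xa$ for all clopen $U$. Then $\tau_n\alpha\tau_n^{-1}\to\gamma$ for
some $\tau_n\in[[\alpha]]$.
\end{lem}
\begin{proof}
Let ${\cal F}$ be a clopen partition of $X$ and fix $U_0\in{\cal F}$. Take
a Kakutani-Rohlin partition for $\alpha$ refining ${\cal F}$ and
$\gamma^{-1}({\cal F})$. Each tower defines a directed graph with vertex
set ${\cal F}$, in which a level contained in $U\cap\gamma^{-1}(U')$ is an
edge from $U$ to $U'$. For small roofs, (\ref{sums}) shows that in-degrees
equal out-degrees and that every non-empty $U\cap\gamma^{-1}(U')$
contributes an edge. The graph is then connected, because $\gamma$ is
minimal, so it has an Euler circuit starting at $U_0$.

Let $\tau\in[[\alpha]]$ send the $k$-th level of each tower onto the
$k$-th edge of its circuit. Then $\tau\alpha\tau^{-1}$ maps each edge but
the last onto the next one, and maps the last edges into the union of the
first edges, which lies in $U_0$. Thus $\tau\alpha\tau^{-1}(x)$ and
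$\gamma(x)$ lie in the same member of ${\cal F}$ for every $x$.
\end{proof}

We can now prove \cite[Theorems 3.5 and 3.9]{M}.

\begin{thm}\label{hom}
The following conditions on Cantor minimal systems $\xa$ and $\yb$ are
equivalent.
\begin{enumerate}
\item A unital order homomorphism $K^0\yb\to K^0\xa$ exists.
\item $F\gamma=\beta F$ for some continuous $F:X\to Y$ and some minimal
$\gamma\in[\alpha]$ whose cocycle has at most one discontinuity.
\item $B_\beta\circ F\subset B_\alpha$ for some continuous $F:X\to Y$.
\item For some homeomorphisms $\sigma_n:X\to Y$ we have
$\sigma_n\alpha\sigma_n^{-1}\to\beta$, and $[f\sigma_n]$ is eventually
constant for each $f\in C(Y,\Z)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Proposition \ref{realize}.

(2)$\Rightarrow$(3). Since $\gamma$ preserves classes,
$[f\beta F]=[fF\gamma]=[fF]$.

(3)$\Rightarrow$(1). Put $\rho([f])=[fF]$.

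(2)$\Rightarrow$(4). The map $F$ is onto because $\beta$ is minimal. By
mapping $F^{-1}(V)$ homeomorphically onto $V$, for all $V$ in finer and
finer clopen partitions, we get homeomorphisms $H_n\to F$. Take $\tau_n$
from Lemma \ref{euler} and put $\sigma_n=H_n\tau_n$. Both
$H_n\tau_n\alpha\tau_n^{-1}$ and $\beta H_n$ converge to
$F\gamma=\beta F$. Composing on the right with $H_n^{-1}$ does not change
their uniform distance, so $\sigma_n\alpha\sigma_n^{-1}\to\beta$. Moreover
$[f\sigma_n]=[fH_n]=[fF]$ for large $n$.

(4)$\Rightarrow$(1). The homomorphism $f\mapsto\lim[f\sigma_n]$ is
positive and unital. It vanishes on $B_\beta$, because
$f\beta\sigma_n=f\sigma_n\alpha$ for large $n$.
\end{proof}

\begin{thm}\label{surj}
The following conditions on Cantor minimal systems $\xa$ and $\yb$ are
equivalent.
\begin{enumerate}
\item A unital order surjection $K^0\yb\to K^0\xa$ exists.
\item $\beta$ is conjugate to some $\gamma\in[\alpha]$ whose cocycle has
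at most one discontinuity.
\item $B_\beta\circ F\subset B_\alpha$ for some homeomorphism $F:X\to Y$.
\item $F\tau_n\alpha\tau_n^{-1}F^{-1}\to\beta$ for some homeomorphism
$F:X\to Y$ and some $\tau_n\in[[\alpha]]$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Proposition \ref{realize} with $K=X$, and
(2)$\Rightarrow$(4) is Lemma \ref{euler}.

(4)$\Rightarrow$(3). For $f\in C(Y,\Z)$ and large $n$ we have
$f\beta F\tau_n=fF\tau_n\alpha$, and so $[f\beta F]=[fF]$.

(3)$\Rightarrow$(1). Put $\rho([f])=[fF]$. If $f\geq0$ and
$0\leq s\leq[fF]$, then Lemma \ref{basic} (3) gives $s=[f']$ with
$0\leq f'\leq fF$. The class $[f'F^{-1}]$ lies between $0$ and $[f]$, and
$\rho$ sends it to $s$.
\end{proof}

\begin{rem}
An inner map $U\to U'$ acquires a positive cocycle when followed by a high
power of the first return map of $U'$. The inner maps in Proposition
\ref{realize} were arbitrary, so $\gamma$ can be given a positive cocycle.
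This recovers the characterization of strong speedups in
\cite[Main Theorem 2]{AO}.
\end{rem}

\section{Skew products on $X\times\T$}

Let $\T=\R/\Z$, and let $r_t$ be the rotation by $t$. For a homeomorphism
$\sigma:X\to Y$ and a continuous map $\omega:X\to\Homeo(\T)$, write
$(\sigma\times\omega)(x,t)=(\sigma(x),\omega_x(t))$. Homeomorphisms
respect connected components, so all homeomorphisms
$X\times\T\to Y\times\T$ arise in this way. Let $o(\omega)\in C(X,\Z_2)$
take the value $1$ exactly where $\omega_x$ reverses orientation.

For $c\in C(X,\Z_2)$, let $\alpha\times c$ be the homeomorphism
$(x,k)\mapsto(\alpha(x),k+c(x))$ of $X\times\Z_2$. Regarding $c$ as
$\{0,1\}$-valued, we denote its class in $K^0\xa/2K^0\xa$ by $[c]_2$. The
periodic spectrum $PS(\alpha)$ is the set of $p\in\N$ such that $X$ has a
clopen partition of the form $U,\alpha(U),\dots,\alpha^{p-1}(U)$.

\begin{df}
Call a function $X\to\T$ \emph{trivial} if it equals $u\alpha-u$ for a
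locally constant $u:X\to\T$. For $c\in C(X,\Z_2)$, define the group
\[ S(\alpha,c)=\{(t,e)\in\T\times\Z_2:\ t+ec/2\mbox{ is trivial}\}. \]
\end{df}

We view $(t,e)$ as the character $(h,k)\mapsto ht+ek/2$ of $\Z\times\Z_2$.
The \emph{weight} of a tower $v$ is $(h(v),c(v))\in\Z\times\Z_2$. The
value of $(t,e)$ on this weight is the tower sum of $t+ec/2$.

\begin{lem}\label{weights}
A character vanishing on all weights of one Kakutani-Rohlin partition
belongs to $S(\alpha,c)$. Conversely, each element of $S(\alpha,c)$
vanishes on all weights for small roofs.
\end{lem}
\begin{proof}
For the first assertion, put $u=0$ on the bottom levels and define $u$ on
the other levels by summing $t+ec/2$ up the towers. For the second, the
tower sums of $u\alpha-u$ vanish once $u$ is constant on $\alpha(R)$.
\end{proof}

Put $S_0(\alpha)=\{t:(t,0)\in S(\alpha,c)\}$, which does not depend on
$c$, and $S_1(\alpha,c)=\{t:(t,1)\in S(\alpha,c)\}$. Both lie in $\Q/\Z$
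by Lemma \ref{weights}. The second is empty or a coset of the first, and
is closed under taking odd multiples. The next lemma translates these sets
into the language of \cite{M}.

\begin{lem}\label{dict}
\begin{enumerate}
\item $S_0(\beta)\subset S_0(\alpha)$ if and only if
$PS(\beta)\subset PS(\alpha)$.
\item $0\in S_1(\alpha,c)$ if and only if $[c]_2=0$.
\item For $n\geq1$, we have $2^{-n}\in S_1(\alpha,c)$ if and only if
$[X]=2^{n-1}g$ for some $g$ in the coset $[c]_2$.
\item If $[c]_2\neq0$, then $S_1(\alpha,c)$ is empty if and only if
$PS(\alpha\times c)=PS(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $f/m=u\alpha-u$, where $f\in C(X,\Z)$ and $m\in\N$. Then $mu$
is invariant, hence constant, so we may take $u$ with values in
$m^{-1}\Z/\Z$. It follows that $f/m$ is trivial if and only if
$[f]\in mK^0\xa$. Applying this to $c/2$ and to $(1-2^{n-1}c)/2^n$ gives
(2) and (3). For $f=1$, the level sets of $u$ show that
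$1/m\in S_0(\alpha)$ if and only if $m\in PS(\alpha)$. This gives (1),
since a subgroup of $\Q/\Z$ is generated by the elements $1/m$ in it.

In (4), $\alpha\times c$ is minimal. Indeed, a proper minimal set would
project onto $X$ and be disjoint from its image under
$(x,k)\mapsto(x,k+1)$. It would therefore be the graph of a continuous $f$
with $c=f\alpha-f$. Now suppose that
$\tilde u\circ(\alpha\times c)-\tilde u=t$ with $\tilde u$ locally
constant. The function $\tilde u(x,k+1)-\tilde u(x,k)$ is invariant, hence
a constant, and this constant equals its own negative. So
$\tilde u(x,k)=u(x)+ek/2$ for some $e\in\Z_2$. For functions of this form
the equation reads $t+ec/2=u\alpha-u$. Therefore
$S_0(\alpha\times c)=S_0(\alpha)\cup S_1(\alpha,c)$. The union is disjoint
by (2), and (1) finishes the proof.
\end{proof}

The equivalence of (1) and (3) below is \cite[Theorem 4.9]{M}.

\begin{thm}\label{circle}
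Let $\phi:X\to\Isom(\T)$ and $\psi:Y\to\Isom(\T)$ be continuous, and put
$c=o(\phi)$, $d=o(\psi)$. The following conditions are equivalent.
\begin{enumerate}
\item $\theta_n(\alpha\times\phi)\theta_n^{-1}\to\beta\times\psi$ for some
homeomorphisms $\theta_n:X\times\T\to Y\times\T$.
\item $S(\beta,d)\subset S(\alpha,c)$.
\item $PS(\beta)\subset PS(\alpha)$, and one of the following holds:
\begin{enumerate}
\item $[d]_2=0$ and $[c]_2=0$;
\item $[d]_2\neq0$, and $[X]=2^{n-1}g$, $[Y]=2^{n-1}g'$ for some $n\geq1$,
$g\in[c]_2$ and $g'\in[d]_2$;
\item $[d]_2\neq0$ and $PS(\beta\times d)=PS(\beta)$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) says that for each $\varepsilon>0$ there is a homeomorphism
$\sigma\times\omega$ such that, for all $x$ and $t$,
\begin{equation}\label{close}
\dist(\sigma\alpha(x),\beta\sigma(x))<\varepsilon,\qquad
\dist(\omega_{\alpha(x)}\phi_x(t),\psi_{\sigma(x)}\omega_x(t))<\varepsilon.
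\end{equation}

(1)$\Rightarrow$(2). Let $t+ed/2=u\beta-u$ with $u$ locally constant. For
small $\varepsilon$, the first inequality gives
$u\sigma\alpha=u\beta\sigma$. The second gives
$o(\omega)\alpha+c=d\sigma+o(\omega)$, because close homeomorphisms of
$\T$ are homotopic. Hence $t+ec/2=u'\alpha-u'$ with
$u'=u\sigma+e\,o(\omega)/2$.

(2)$\Rightarrow$(1). Take a Kakutani-Rohlin partition $\{Y(w,l)\}$ for
$\yb$ whose roof $R$ is such that $\beta(R)$ has diameter less than
$\varepsilon$. Let $N$ be the number of its towers, and let $H$ be the
group generated by their weights $\lambda_w=(h(w),d(w))$. Put
$M=2\prod_wh(w)$. Then $(M/h(w))\lambda_w=(M,0)$ for every $w$. In
particular only finitely many characters vanish on $H$. By Lemma
\ref{weights} they belong to $S(\beta,d)$, hence to $S(\alpha,c)$, and so
they vanish on the weights of $\xa$ for small roofs. By duality, we obtain
a Kakutani-Rohlin partition $\{X(v,k)\}$ for $\xa$ with all weights in $H$
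and all heights greater than $MN$ and $1/\varepsilon$.

Reducing coefficients modulo $M/h(w)$, write the weight of $v$ as
$\sum_wa_{vw}\lambda_w+j_v(M,0)$ with $1\leq a_{vw}\leq M/h(w)$. Since
$h(v)>MN$, the integer $j_v$ is positive, and the last term can be
absorbed into one of the coefficients. Thus
\begin{equation}\label{blocks}
(h(v),c(v))=\sum_wa_{vw}(h(w),d(w))\quad\mbox{with all }a_{vw}\geq1.
\end{equation}
Cut each tower $v$ into blocks of consecutive levels, with $a_{vw}$ blocks
of type $w$ and length $h(w)$. Let $C_w$ be the union of the bottom levels
of all blocks of type $w$. Choose homeomorphisms $\sigma:C_w\to Y(w,1)$
and extend them by $\sigma\alpha^l=\beta^l\sigma$ on $C_w$ for
$0\leq l<h(w)$. The resulting homeomorphism $\sigma:X\to Y$ satisfies
$\sigma\alpha=\beta\sigma$ except at the tops of the blocks, where both
sides take values in $\beta(R)$. This is the first half of (\ref{close}).

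For $x\in X(v,1)$ and $0\leq j\leq h=h(v)$, put
\[ \Phi_j=\phi_{\alpha^{j-1}(x)}\cdots\phi_x,\qquad
\Psi_j=\psi_{\sigma\alpha^{j-1}(x)}\cdots\psi_{\sigma(x)}. \]
By the second coordinate of (\ref{blocks}), $\Psi_h^{-1}\Phi_h$ is a
rotation $r_{\kappa(x)}$. Since $X$ is zero-dimensional, we can choose
$\kappa:X(v,1)\to(-1,1)$ continuous. Define
\[ \omega_{\alpha^j(x)}=\Psi_j\,r_{j\kappa(x)/h}\,\Phi_j^{-1}. \]
This is the identity for both $j=0$ and $j=h$, so it defines a continuous
map $\omega$ on $X$. At $z=\alpha^j(x)$, $0\leq j<h$, we have
\[ \omega_{\alpha(z)}\phi_z=\Psi_{j+1}\,r_{(j+1)\kappa(x)/h}\,\Phi_j^{-1},
\qquad
\psi_{\sigma(z)}\omega_z=\Psi_{j+1}\,r_{j\kappa(x)/h}\,\Phi_j^{-1}. \]
As $\Psi_{j+1}$ is an isometry, these maps differ by at most
$1/h<\varepsilon$.

(2)$\Leftrightarrow$(3). We use Lemma \ref{dict}. Both conditions include
$S_0(\beta)\subset S_0(\alpha)$. Granting this, (2) says that the coset
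$S_1(\beta,d)$, if non-empty, meets $S_1(\alpha,c)$. If $[d]_2=0$, then
$0\in S_1(\beta,d)$, and (2) amounts to (a). If $[d]_2\neq0$, then
emptiness of $S_1(\beta,d)$ is (c). Every element of $\Q/\Z$ has an odd
multiple equal to $0$ or to some $2^{-n}$ with $n\geq1$, and now
$0\notin S_1(\beta,d)$. So the two sets meet exactly when they share some
such $2^{-n}$, which is (b).
\end{proof}

Two systems are weakly approximately conjugate \cite{LM} when each is a
limit of conjugates of the other. Applying the theorem in both directions
gives a complete invariant.

\begin{cor}
The systems $\alpha\times\phi$ and $\beta\times\psi$ are weakly
approximately conjugate if and only if
$S(\alpha,o(\phi))=S(\beta,o(\psi))$.
\end{cor}

\end{document}
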